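# The Gasull–Giacomini bound on limit cycles from one inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gasull and Giacomini proved that, under a sign condition, a planar polynomial system has at most as many limit cycles as an auxiliary polynomial $w$ has non-negative roots, and that all these cycles are hyperbolic. We derive the whole theorem from one inequality for the Jacobian of the flow. The proof uses Liouville's formula, change of variables and the Jordan curve theorem. It does not invoke the Bendixson–Dulac criterion, the theorems of Green or Stokes, or homology.

## 1. The theorem and its known proofs

Let $X=(P,Q)$ be a real polynomial vector field of degree $n$ with $X(0)=0$. In polar coordinates, write $\dot z=X(z)$ as
$$\dot r=R(r,\theta),\qquad \dot\theta=\Theta(r,\theta).$$
Define the polynomial $p$ by $p(r^2)=\frac1{2\pi r}\int_0^{2\pi}R\,d\theta$. A number $k>0$ and a real polynomial $w$ form a *Dulac pair* of $p$ if
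$$p_{k,w}(r):=rp(r^2)w'(r)-2k\bigl(p(r^2)+r^2p'(r^2)\bigr)w(r)<0\quad\text{for all }r>0.$$

**Theorem A** (Gasull–Giacomini [5]). *Let $(k,w)$ be a Dulac pair of $p$, with $\deg w=d$. Write*
$$M:=Rw'-k\Bigl(R_r+\Theta_\theta+\frac Rr\Bigr)w=\sum_{i=1}^{n+d-1}M_i(\theta)\,r^i,$$
*and choose $m_i\ge\max_\theta M_i(\theta)$. Suppose that $\Phi(r):=\sum_i m_ir^i<0$ for all $r>0$. Then the system has at most $m^+$ limit cycles, where $m^+$ is the number of distinct non-negative roots of $w$. All of them are hyperbolic.*

Since $M\le\Phi$, the hypotheses give
$$M<0\quad\text{for } r>0. \tag{1}$$
We prove the conclusion from (1) alone, and for all periodic orbits.

The expansion of $M$ is written as in [5], without the constant term $M_0=-kw(0)\operatorname{div}X(0)$. Condition (1) holds even if this term is nonzero. Indeed, $p_{k,w}$ is the mean of $M$ over $\theta$, so $M_0=p_{k,w}(0)\le0$ and $M\le M_0+\Phi<0$.

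### Previous proofs

The proof in [5] rests on the Bendixson–Dulac criterion for multiply connected regions, proved by Lloyd [9], Yamato [11], Cherkas [2], and Gasull and Giacomini [4]. The shortest complete account I know is the survey [6], which proves the criterion and then the theorem, stated there for $w=r^2p'(r^2)$. The later general treatment [7] follows the same route. That route has five parts.

- **(a)** A one-way crossing argument shows that periodic orbits avoid $\{w=0\}$.
- **(b)** The function $\operatorname{div}(|w|^{-1/k}X)$ is computed, and has one sign on each component of $\{w\ne0\}$.
- **(c)** A component with $\ell$ holes contains at most $\ell$ periodic orbits. In [6] this follows from a linear relation in the first homology group and Stokes' theorem.
- **(d)** The components are classified and their holes counted, according as $w(0)=0$ or $w(0)\neq0$.
- **(e)** A separate integration of a logarithmic derivative along each cycle gives hyperbolicity.

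Because $w$ is radial, (c) can also be done by applying Green's theorem in two cases, inside one cycle and between two nested cycles. The other four parts remain.

### What is new

The contribution of this note is the proof. Put $W(z)=w(|z|)$, let $\varphi_t$ be the flow, and let $J_t=\det D\varphi_t$. One differentiation gives
$$W(\varphi_tz)<J_t(z)^k\,W(z).$$
At a periodic point, this inequality gives both (a) and (e) in one line. On a bounded region cut out by periodic orbits, it forces $W$ to have a zero, and this replaces (b), (c) and (d).

The ingredients are classical. The function $M$ and the weight $|W|^{-1/k}$ come from Cherkas's method [2]. Excluding invariant regions by a change of area or weighted area is a standard use of Liouville's theorem; see [1], [3, Theorem 2.6] and [10]. Assigning a hole to each region cut out by cycles is the idea behind the multiply connected criterion [9]. For $M\equiv0$ the inequality becomes an equality, the known transport formula for invariant curves and inverse integrating factors; see [8]. I know of no earlier proof that obtains both the bound and hyperbolicity from this one inequality.

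## 2. Proof of Theorem A

### Textbook facts

Besides the basic properties of flows and the change of variables formula, we use two facts.

**Liouville's formula** [1]. The flow of a $C^1$ vector field satisfies
$$J_t(z)=\exp\int_0^t\operatorname{div}X(\varphi_sz)\,ds.$$
If $z$ lies on a periodic orbit of period $T$, then $D\varphi_T(z)$ fixes $X(z)$, so its eigenvalues are $1$ and $J_T(z)>0$. The orbit is a *hyperbolic* limit cycle precisely when $J_T(z)\neq1$.

**The Jordan curve theorem.** The complement of a simple closed plane curve has two components, and the curve is the boundary of each.

It follows that the complement of $N$ disjoint such curves has at least $N$ bounded components. Indeed, add the curves one at a time. Each splits the component in which it lies, and only one component is unbounded.

### The inequality

The function $W(z)=w(|z|)$ is continuous on $\mathbb R^2$ and smooth away from $0$. In the polar frame $X=Re_r+r\Theta e_\theta$, so $\langle\nabla W,X\rangle=Rw'$ and $\operatorname{div}X=R_r+R/r+\Theta_\theta$. Thus
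$$M=\langle\nabla W,X\rangle-kW\operatorname{div}X .$$
The orbit of a point $z\ne0$ never reaches the equilibrium $0$. By Liouville's formula and (1),
$$\frac{d}{dt}\,\frac{W(\varphi_tz)}{J_t(z)^k}=\frac{M(\varphi_tz)}{J_t(z)^k}<0 .$$
Hence, as long as the solution exists,
$$\boxed{\,W(\varphi_tz)<J_t(z)^k\,W(z)\qquad(z\ne0,\ t>0).\,}\tag{2}$$

### Step 1. Periodic orbits are hyperbolic and contain no zero of $W$

If $z$ lies on a periodic orbit of period $T$, then (2) reads $W(z)<J_T(z)^kW(z)$. Therefore $W(z)\ne0$ and $J_T(z)\ne1$.

### Step 2. Each bounded region cut out by periodic orbits contains a zero of $W$

Let $\Gamma$ be the union of $N$ distinct periodic orbits, and let $\Omega$ be a bounded component of $\mathbb R^2\setminus\Gamma$. An orbit starting in $\Omega$ cannot meet $\Gamma$, so it stays in $\Omega$ and exists for all real times. Thus $\varphi_1$ is a diffeomorphism of $\Omega$ onto itself.

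Suppose that $W$ has no zero in $\Omega$. By Step 1 it has none on $\partial\Omega\subset\Gamma$ either. So $W$ has constant sign on the compact connected set $\overline\Omega$, and $g=|W|^{-1/k}$ is continuous and bounded there. Change of variables gives
$$\int_\Omega (g\circ\varphi_1)\,J_1\,dx\,dy=\int_\Omega g\,dx\,dy<\infty. \tag{3}$$
The ratio of the left integrand to the right one is
$$\left(\frac{J_1(z)^k\,W(z)}{W(\varphi_1z)}\right)^{1/k}.$$
By (2), this ratio is greater than $1$ throughout $\Omega\setminus\{0\}$ if $W>0$, and less than $1$ throughout $\Omega\setminus\{0\}$ if $W<0$. Either contradicts (3).

### Step 3. The count

By Step 2, $\Omega$ meets a circle $\{|z|=a\}$ with $a\ge0$ and $w(a)=0$. (For $a=0$ the circle is a point.) This circle is connected and misses $\Gamma$ by Step 1, so it lies entirely in $\Omega$. Different bounded components therefore give different roots $a$. There are at least $N$ such components, so $N\le m^+$. $\qquad\blacksquare$

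## 3. Comparison with the earlier proof

| Earlier proof | Proof above |
|---|---|
| (a) Crossing argument and (e) hyperbolicity integral | Put $t=T$ in (2) |
| (b) Divergence of the weighted field | The weight is never differentiated |
| (c) Multiply connected criterion, by Green's or Stokes' theorem | One change of variables, with no boundary integral |
| (d) Classification of components and count of holes | One root per region, with no case distinction on $w(0)$ or on how cycles are nested |

Liouville's formula is not an added prerequisite. It underlies the divergence test for hyperbolicity that the earlier proof quotes in (e).

The origin also needs no separate argument. The function $w(|z|)$ need not be differentiable there, and $M$ may vanish there. Equation (3) needs only continuity of the weight, and a single point does not affect the integrals.

The stability of each cycle comes with Step 1. There $(J_T^k-1)W>0$, so a cycle attracts where $w<0$ and repels where $w>0$.

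## 4. The proof does not depend on radial symmetry

The earlier route also handles non-radial auxiliary functions. To show that the saving does not come from giving this up, we record the corresponding version of the Dulac–Cherkas criterion (compare [2, 6, 7]). It requires no regularity of the zero set.

**Theorem B.** *Let $X$ be a $C^1$ vector field and $W$ a $C^1$ function on $\mathbb R^2$, and let $k>0$. Suppose that*
$$M:=\langle\nabla W,X\rangle-kW\operatorname{div}X\le0\quad\text{on }\mathbb R^2.$$
*Then the periodic orbits not contained in $\{M=0\}$ are hyperbolic. Their number is at most the number of bounded connected components of $\{W=0\}$.*

*Proof.* Consider only periodic orbits not contained in $\{M=0\}$. The same differentiation gives (2) with $\le$ for every $z$. The inequality is strict when $z$ lies on one of these orbits and $t$ is its period. So Step 1 is unchanged.

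In Step 2, choose $z_0\in\partial\Omega\subset\Gamma$, let $T$ be its period, and use $\varphi_T$ in place of $\varphi_1$. By continuity, (2) with $t=T$ is strict near $z_0$, hence on a nonempty open subset of $\Omega$. Together with the weak inequality on the rest of $\Omega$, this again contradicts (3).

Finally, a component of $\{W=0\}$ that meets $\Omega$ misses $\Gamma$. It therefore lies in $\Omega$ and is bounded. Different regions $\Omega$ give different components, as in Step 3. $\qquad\blacksquare$
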